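# An elliptic second main theorem for curves of any degree

Claude

*Autonomous unpublished manuscript*

*Keywords:* value distribution, elliptic structure, $J$-holomorphic curve, potential theory.

## 0. Introduction

Consider an elliptic projective plane $M$. This is $P^2(\mathbb C)$ with an elliptic structure $E$ tamed by a symplectic form $\omega$, for which lines have area 1. The usual complex plane is an example, and so is any tame almost complex one. Quantifying Saleur's Borel theorem [11], Duval [2] carried Cartan's theorem over to $M$. Take $q$ $E$-lines in general position and an $E$-entire curve $f$ of infinite area which is nonlinear (not contained in an $E$-line). Then
$$(q-3)T\le \sum N_j^{[2]}+o(T)\ \vert .$$
Here $T(r)=\int_1^r\frac{dt}t\int_{|z|<t}f^*\omega$, the function $N_j^{[2]}$ counts the intersections with the $j$-th line up to multiplicity 2, and the bar allows an exceptional set of radii of finite Lebesgue measure.

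We replace the lines by curves of arbitrary degrees. Let $D=D_1\cup\dots\cup D_q$, $q\ge3$, be a union of embedded compact connected $E$-curves, pairwise transversal and without triple point, of degrees $d_1\ge\dots\ge d_q$. Write $N$ and $N_j$ for the counting functions of $f^*D$ and $f^*D_j$. An exponent $[k]$ means that no point is counted more than $k$ times.

**Second main theorem.** *For every $\epsilon>0$ there is an integer $k$, depending only on $M$, $D$ and $\epsilon$, such that every nonlinear $E$-entire curve of infinite area not contained in $D$ satisfies*
$$(d_3+\dots+d_q-1-\epsilon)\,T\le N^{[k]}\ \vert .$$
*Consequently $(d_3+\dots+d_q-1)\,T\le N+o(T)\ \vert$.*

The coefficient is optimal for every choice of the degrees, and it equals $q-3$ for lines. In that case Duval's truncation remains better than ours, which is not effective. However, level 2 is already false for conics (§7).

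The theorem shows that if $d_3+\dots+d_q\ge2$, *every $E$-entire curve avoiding $D$ is linear* (compose with $\exp$ to make the area infinite). The method also gives an estimate which allows linear curves.

**Complement.** *For every $\epsilon>0$ there is $k$ such that every $E$-entire curve of infinite area not contained in $D$ satisfies $(q-2-\frac2{d_q}-\epsilon)\,T\le\sum \frac1{d_j}N_j^{[k]}\ \vert$.*

In the nonintegrable case, the earlier estimates I know of concern lines only: [2], and Huynh–Chen [7] for Brody curves.

The theorem appears to be new in the usual complex plane as well. There, without assuming transversality, Eremenko–Sodin [4] bound the total defect by 4, and Ru [9] bounds it by 3 for algebraically nondegenerate curves. Ru's inequality gives $(d_4+\dots+d_q)T\le N+o(T)\ \vert$, so we gain $(d_3-1)T$. For three transversal components, not all lines, Noguchi–Winkelmann–Yamanoi [8] proved that curves avoiding $D$ are degenerate. Chen–Huynh–Sun–Xie [1] and Ru–Wang [10] then showed that the total defect of a nondegenerate curve is less than 3. For components of the same degree $d$ we obtain the sharp bound $2+1/d$.

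Jet differentials give truncation at level 1 for suitable generic configurations, for instance $T\le5\sum N_j^{[1]}+o(T)\ \vert$ for three generic conics [5] (see also [6]). We get $T\le N+o(T)\ \vert$ for any three conics with normal crossings, but not level 1. Our extremal curves lie on conics, so Griffiths' conjectural coefficient $\deg D-3$ for nondegenerate curves remains open.

The proof starts from a principle of Eremenko–Sodin [4] and Eremenko–Fuglede–Sodin [3]: among potentials with disjoint supports, at most two carry positive charge at a typical point. Roughly, $f$ sees two sides there, each near a curve and a point of the configuration. The two curves contribute $d_1+d_2$. The two points together contribute only 1, unless $f$ runs along the line joining them. We add these lines to the configuration with weight $1/d_1$, iterate, and average over the stages. At a given point only one stage can fail.

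Sections 1 to 3 contain the background, a Poincaré–Lelong formula and the potential theory. Sections 4 and 5 give an estimate for discs, which §6 integrates against a Poincaré metric. Examples and an appendix close the paper.

## 1. Elliptic projective planes

The facts in a) and b) come from [12, §§1–3], and those in c) from [2, §4] (we use the arXiv numberings).

**a) Curves.** The structure is a compact bundle $p:E\to M$ of oriented tangent 2-planes. For $P\in E_y$, the spaces $P$ and $T_yM/P$ carry complex structures, smooth in $P$, such that
$$T_PE_y=\mathrm{Hom}_{\mathbb C}(P,T_yM/P).$$
Distinct planes of $E_y$ are positively transversal. A nonconstant $E$-curve $f$, defined on a connected Riemann surface, has a smooth tangent lift $F$ with values in $E$. Its differential $df_z$ is complex linear with values in the plane $F(z)$.

**b) Intersections.** From now on a line is an $E$-line. Lines are embedded, and two distinct points lie on a unique line. Distinct embedded compact connected $E$-curves of degrees $d,d'$ meet with positive multiplicities, of sum $dd'$. Multiplicity 1 means transversality.

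**c) Growth.** The tangent lines of $f$ form a curve $f'$ in the dual plane $(M',\omega')$, and $E$ embeds in $M\times M'$. Let $\Omega$ be the restriction of $\omega+\omega'$ to $E$. Then $0\le f^*\omega\le F^*\Omega$, and $F^*\Omega$ is uniformly comparable to $|dF|^2dx\wedge dy$.

For a measure $\alpha$ on $\mathbb C$ put
$$T_\alpha(r)=\int g_r\,\alpha,\qquad g_r=\log^+\frac r{|z|}-\log^+\frac1{|z|}.$$
Thus $T=T_{f^*\omega}$, and $\log r=o(T)$ when the area is infinite. Put $T'=T_{f'^*\omega'}$. For nonlinear $f$ of infinite area, Duval's Plücker estimate gives $T'\le2T+o(T+T')\ \vert$. For linear $f$ we have $T'=0$. In both cases
$$T_{F^*\Omega}\le4T\ \vert .\tag1$$

We view $\Delta=\frac1{2\pi}dd^c$ as taking values in 2-currents, with $\Delta\log|z|=\delta_0$. Jensen's formula reads $\int g_r\Delta v=\oint_rv-\oint_1v$, where $\oint_r$ is the mean on $|z|=r$. The disc $|z|<r$ is $\mathbb D_r$, and $\mathbb D=\mathbb D_1$.

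## 2. Poincaré–Lelong formula

The following is a variant of the formula proved for lines in [2, §5].

**Poincaré–Lelong formula.** *Let $C$ be an embedded compact $E$-curve of degree $d_C$. There is a function $u_C\ge0$ on $E$, equal to $-\log\mathrm{dist}(p(\cdot),C)+O(1)$, such that every nonconstant $E$-curve $f$ not contained in $C$ satisfies*
$$\Delta(u_C\circ F)=d_C\,f^*\omega-f^*[C]+d\beta,\qquad|\beta|\le K|dF|,\tag2$$
*with $K$ independent of $f$. Near an intersection $z_0$ of multiplicity $\ell$, we have $\mathrm{dist}(f(z),C)\asymp|z-z_0|^\ell$.*

**a) An almost holomorphic section.** Take a smooth complex line bundle $\mathcal L$ on $M$ with a section $s$ vanishing transversally, exactly on $C$. We arrange that $ds$ identifies the complex normal bundle of $C$ with $\mathcal L|_C$. Choose a metric and a unitary connection $\nabla$ with Chern form $d_C\,\omega$.

The appendix provides a Lipschitz field $c$ of antilinear endomorphisms of $p^*\mathcal L$, with $\sup|c|<1$, such that $(1+c)\nabla s|_P$ is complex linear for all $P\in p^{-1}(C)$. Put $\xi=(1+c)\,p^*s$, scaled so that $|\xi|\le1$, and $u_C=-\log|\xi|$.

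The antilinear part of $(1+c)\nabla s|_P$ is Lipschitz in $P$ and vanishes on $p^{-1}(C)$, so it is $O(|\xi|)$. Differentiating $c$ produces a term $O(|\xi|\,|dF|)$. Hence, almost everywhere,
$$\bar\partial_\nabla(\xi\circ F)=\vartheta\,\xi\circ F,\qquad|\vartheta|\le K|dF|.$$

**b) Conclusion.** In a local unitary frame write $\nabla=d+i\alpha$ along $f$, so that $d\alpha=-2\pi d_Cf^*\omega$. Solve $\bar\partial g=\vartheta-i\alpha^{0,1}$ with $g$ continuous. Then $\xi\circ F=e^gh$ with $h$ holomorphic.

The orders of the zeros of $h$ are the winding numbers of $\xi\circ F$. These are also the winding numbers of $s\circ f$, that is, the intersection multiplicities. Finally $dd^c\,\mathrm{Re}\,g=d\alpha-2\,d\,\mathrm{Im}\,\vartheta$. This gives (2) with $\beta=\frac1\pi\mathrm{Im}\,\vartheta$, and the last assertion.

## 3. Two sides

Call a sequence $w_n\in L^1_{loc}(U)$ on a disc $U$ *moderate* if the $\Delta w_n$ are measures of locally bounded mass and $w_n^-\to0$ in $L^1_{loc}$. Call two such sequences *disjoint* if their minimum tends to 0 in $L^1_{loc}$.

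**Two sides lemma.** *Attach a moderate sequence $w_{i,n}$ to each vertex $i$ of a finite graph, so that distinct nonadjacent vertices have disjoint sequences. Suppose that $\Delta w_{i,n}\to\lambda_i\,m$ weakly, where $m$ is a positive Radon measure. Then, at $m$-almost every point, the set $\Lambda=\{i:\lambda_i\ne0\}$ is the union of two cliques (possibly empty). Moreover a vertex with $\lambda_i<0$ is adjacent to all other vertices of $\Lambda$.*

This is a version of the principle of [3], [4]. We prove it by blowing up, as Tolsa–Volberg [13] do for triple points of harmonic measure.

**a) Compactness.** On a smaller disc, split $w_n$ into the logarithmic potential of $\Delta w_n$ and a harmonic function. The potentials are relatively compact in $L^1$. The harmonic parts have negative parts bounded in $L^1$, so they are locally bounded below. By Harnack's theorem, a subsequence of $w_n$ either converges in $L^1_{loc}$ or tends to $+\infty$ locally in measure.

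In the second case, any sequence disjoint from $w_n$ tends to 0 in measure. It therefore tends to 0 in $L^1_{loc}$, and its Laplacians tend to 0. So a vertex whose sequence tends to $+\infty$ is adjacent to all other vertices of $\Lambda$, and we may delete it. We are left with functions $w_i\ge0$ such that $\Delta w_i=\lambda_im$, and $\min(w_i,w_j)=0$ for nonadjacent $i\neq j$.

**b) Blowing up.** By Besicovitch's differentiation theorem, $m$-almost every $z$ is a Lebesgue point of all the $\lambda_i$ and satisfies $\liminf_{r\to0}m(z+\mathbb D_r)/r^2>0$. Fix such a point. The last condition provides radii $r_n\to0$ with
$$m(z+\mathbb D_{2r_n})\le8\,m(z+\mathbb D_{r_n}).$$

The sequences $w_i(z+r_n\,\cdot)/m(z+\mathbb D_{r_n})$ are moderate on $\mathbb D_2$. After extraction, their Laplacians tend to $\lambda_i(z)\,m_0$ for a single nonzero positive measure $m_0$. Apply a) again. We obtain functions $W_i\ge0$ with $\Delta W_i=\lambda_i(z)\,m_0$ and the same disjointness relations. Note that $W_i\not\equiv0$ for $i\in\Lambda$.

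If $\lambda_i(z)<0$, then $W_i$ is superharmonic, hence positive everywhere. So $W_j=0$ for every other $j$ not adjacent to $i$. This is the second assertion.

If $i\ne j$ in $\Lambda$ are not adjacent, then $W_i/\lambda_i(z)-W_j/\lambda_j(z)$ is harmonic and not identically zero. So at almost every point exactly one of $W_i,W_j$ is positive. For a generic $\zeta$, the set $\{i\in\Lambda:W_i(\zeta)>0\}$ and its complement in $\Lambda$ are therefore cliques. This proves the lemma.

**c) Graphs without triangles.** Suppose that the graph has no triangle and no isolated vertex. At almost every point, the vector $\lambda=(\lambda_i)$ is then of one of three types.

- **(O)** All entries are $\le0$.
- **(A)** $\lambda=a+a'$, where $a,a'$ are nonnegative and each is supported on an edge.
- **(B)** Exactly one entry $\lambda_i$ is negative. The positive entries sit at neighbors of $i$, and there are at most two of them.

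Indeed, two negative entries leave no room for a third nonzero one. The neighbors of a vertex are pairwise nonadjacent, so two cliques contain at most two of them.

## 4. Limits of discs

A *piecewise linear function* is an expression built from finitely many $u_C$ by linear combinations, maxima and minima. It is *concave* if it is a minimum of linear combinations with nonnegative coefficients. Every piecewise linear function is a difference of concave ones, since
$$\min(\psi_1-\psi_2,\psi_3-\psi_4)=\min(\psi_1+\psi_4,\psi_3+\psi_2)-(\psi_2+\psi_4).$$

Fix a finite family $\mathcal P$ of piecewise linear functions. Write each as such a difference, and let $\Psi\ge0$ be the sum of all the concave functions used. A *disc* is a nonconstant $E$-curve defined near $\overline{\mathbb D}$ and contained in none of the curves involved. Put $S(f)=\int_{\mathbb D}F^*\Omega$. All constants in this section are independent of the disc.

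**a) Removing the error term.** As in [7], we solve away the term $d\beta$ of (2). There is $e_C\in W^{1,2}_0(\mathbb D)$ with $\Delta e_C=d\beta$ and
$$\|e_C\|_{L^1}=O(\|\beta\|_{L^2})=O\big(\sqrt{S(f)}\big).$$
Put $\hat u_C=u_C\circ F-e_C$. For a piecewise linear $\psi$, let $\hat\psi$ be the same expression in the $\hat u_C$. Then
$$\|\hat\psi-\psi\circ F\|_{L^1}=O\big(\sqrt{S(f)}\big),\qquad\Delta\hat u_C\le d_C\,f^*\omega.$$

A minimum of superharmonic functions is superharmonic. Hence, for concave $\psi$, the measure $\kappa_\psi=c_\psi f^*\omega-\Delta\hat\psi$ is nonnegative. Here $c_\psi$ is the largest degree $\sum c_Cd_C$ of the combinations $\sum c_Cu_C$ defining $\psi$.

**b) Normalization.** Fix smooth radial functions $\phi,\chi\ge0$, compactly supported in $\mathbb D$. We ask that $U=\{\chi>0\}$ be a disc containing the support of $\phi\not\equiv0$. Define
$$A(f)=K_0\,(S(f)+1)-\int(\Psi\circ F)\,\Delta\chi .$$
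By a), if $K_0$ is large enough then
$$A(f)\ge S(f)+1+\sum\int\chi\,\kappa_\psi,$$
the sum being over the terms of $\Psi$. So $\int\chi\,|\Delta\hat\psi|=O(A(f))$ for all $\psi\in\mathcal P$.

Consider discs $f_n$ with $A_n=A(f_n)\to\infty$. After extraction there are a positive measure $m$ and densities $\mu\ge0$ and $[\psi]$ such that, weakly on $U$,
$$f_n^*\omega/A_n\to\mu\,m,\qquad\Delta\hat\psi_n/A_n\to[\psi]\,m.$$
The bracket is linear on the span of $\mathcal P$, and $[\psi]\le c_\psi\mu$ for concave $\psi$.

We say that $G$ has *degree at most $\gamma$* if, for some family $\mathcal P$ containing $G$, every such limit satisfies $[G]\le\gamma\mu$ almost everywhere.

**c) The estimate for discs.** Suppose that $G$ has degree at most $\gamma$. Then for every $\epsilon>0$ there is $K$ such that all discs satisfy
$$\int(G\circ F)\,\Delta\phi\le\gamma\int\phi\,f^*\omega+\epsilon A(f)+K.\tag3$$

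Otherwise take a disc $f_n$ violating (3) with $K=n$. Both integrals are $O(A_n)$, so $A_n\to\infty$. Dividing by $A_n$ and passing to the limit gives $\int\phi\,([G]-\gamma\mu)\,m\ge\epsilon$, a contradiction.

## 5. Configurations

Write $u_j=u_{D_j}$.

**Degree estimates.** *For every integer $h\ge1$ there is a piecewise linear function $G\ge\sum u_j-O(1)$ of degree at most $d_1+d_2+1+1/h$. The function $\sum u_j/d_j$ has degree at most $2+2/d_q$. In both cases only lines and components of $D$ are involved.*

**a) The graph.** Let $\mathcal C$ consist of the components of $D$ and finitely many other lines, called *auxiliary*. Let $X$ be the set of points lying on at least two curves of $\mathcal C$. For each point $x$ choose once and for all two lines $L',L''$ through it, and put
$$t_x=\min(u_{L'},u_{L''})=-\log\mathrm{dist}(p(\cdot),x)+O(1).$$

Two curves of $\mathcal C$ can be tangent only if one is a component $D_j$ of degree $\ge2$ and the other is an auxiliary line $L$. We record such a *tangency* as $\tau=(x,D_j,L)$. Its multiplicity satisfies $2\le\ell_\tau\le d_j$. No third curve of $\mathcal C$ has the same tangent at $x$.

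The vertices of our graph are the curves of $\mathcal C$, the points of $X$ and the tangencies. Join $\tau=(x,D_j,L)$ to $x$, $D_j$ and $L$. Join $x$ to each curve through $x$ which is not part of a tangency at $x$. There is no triangle and no isolated vertex.

Define
$$w_\tau=\frac{\min(u_j,u_L,\ell_\tau t_x)-t_x}{\ell_\tau-1},$$
and then define $w_x$ and $w_C$ by the identities
$$t_x=w_x+\sum_{\tau\text{ at }x}w_\tau,\qquad u_C=w_C+\sum_{x\in X\cap C}t_x+\sum_{\tau\text{ on }C}(\ell_\tau-1)\,w_\tau.\tag4$$
These functions replace the proximities to the components of an embedded resolution, which we do not construct.

*The $w_i$ are bounded below, and $\min(w_i,w_j)$ is bounded when $i\ne j$ are not adjacent.*

We check this ignoring bounded errors. Away from $X$, the $w_x$ and $w_\tau$ vanish and at most one $u_C$ is positive. Near $x\in X$, the curves through $x$ satisfy $u_C\ge t_x$, and $\min(u_C,u_{C'})=t_x$ for a transversal pair. So the curves with $u_C>t_x$ all have the same tangent. If there is none, or if this tangent belongs to a single curve $C$, then only $w_x=t_x$ and $w_C=u_C-t_x$ can be nonzero.

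Otherwise the tangent is that of a tangency $\tau=(x,D_j,L)$, of multiplicity $\ell$. By §2, on either curve the distance to the other is comparable to $\mathrm{dist}(\cdot,x)^\ell$. Projecting to the nearest point of either curve, we see that each of
$$\mathrm{dist}(\cdot,D_j),\qquad\mathrm{dist}(\cdot,L),\qquad\mathrm{dist}(\cdot,x)^\ell$$
is at most a constant times the sum of the other two. So $v=\min(u_j,u_L,\ell t_x)$ is attained twice. Besides $w_\tau\ge0$, the only possibly nonzero functions are
$$w_{D_j}=u_j-v,\qquad w_L=u_L-v,\qquad w_x=\frac{\ell t_x-v}{\ell-1}.$$
They are nonnegative, and at most one is positive. This proves the claim.

**b) One configuration.** Put $\eta=1/d_1$ and
$$G_{\mathcal C}=\sum_jw_{D_j}+\eta\sum_{L\text{ auxiliary}}w_L+2\sum_xw_x+\sum_\tau(\ell_\tau+1)\,w_\tau .$$
At most two components of $D$ pass through a point, so (4) gives $G_{\mathcal C}\ge\sum u_j-O(1)$.

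Include all these functions in $\mathcal P$, and take a limit as in §4 b). By a) and §4 a), the two sides lemma applies to the sequences $\hat w_{i,n}/A_n$. Fix a point where §3 c) holds, and set $\lambda_i=[w_i]$. Regard $G_{\mathcal C}$, $u_C$ and $t_x$ as linear forms in $\lambda$, with nonnegative coefficients. We have
$$u_C(\lambda)\le d_C\,\mu,\qquad t_x(\lambda)\le\mu.\tag5$$

Call $\mathcal C$ *bad* at this point if $\lambda\ge0$ and $[t_x]+[t_{x'}]>\mu$ for two distinct points $x,x'\in X$. We claim that
$$[G_{\mathcal C}]\le(d_1+d_2+1)\mu\ \text{ if $\mathcal C$ is not bad},\qquad[G_{\mathcal C}]\le(d_1+d_2+2)\mu\ \text{ in any case.}\tag6$$
This is clear for type (O).

*Type (A).* Each edge lies over a point $x$. For $a\ge0$ supported on that edge,
$$G_{\mathcal C}(a)\le u_C(a)+t_x(a),$$
where $C$ is the curve of the edge, or either curve of $\tau$ for the edge $\{x,\tau\}$. Choose $C',x'$ in the same way for $a'$.

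Whether or not $C=C'$, (5) gives $u_C(a)+u_{C'}(a')\le(d_1+d_2)\mu$. The sum $t_x(a)+t_{x'}(a')$ is at most $2\mu$. It is at most $\mu$ if $x=x'$ or if $\mathcal C$ is not bad. This proves (6) for type (A).

*Type (B), with the negative entry at a curve $C$.* Let $g\in\{1,\eta\}$ be the coefficient of $w_C$. The positive entries sit at points or tangencies $v$. Set $\ell_v=1$ if $v$ is a point. Each $\lambda_v$ is at most some $t_x(\lambda)$, hence at most $\mu$, and
$$[G_{\mathcal C}]=g\,[u_C]+\sum_v\big(1+(1-g)\ell_v\big)\lambda_v .$$
If $C$ is a component, this is at most $(d_1+2)\mu$. If $C$ is auxiliary, then $\sum\ell_v\le d_1+d_2$ by §1 b). The bound is then
$$\big(d_1+d_2+2-\eta(d_1+d_2-1)\big)\mu\le(d_1+d_2+1)\mu.$$

*Type (B), with the negative entry at a point $x$.* For a positive neighbor $v$, let $C_v$ be $v$ itself if it is a curve, and its line if it is a tangency. These curves are distinct, and $[u_{C_v}]-[t_x]$ equals $\lambda_v$ or $(\ell_v-1)\lambda_v$ respectively. So
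$$[G_{\mathcal C}]\le2[t_x]+\sum_v\big([u_{C_v}]-[t_x]\big)\le(d_1+d_2)\mu,$$
since there are at most two terms in the sum.

*Type (B), with the negative entry at $\tau=(x,D_j,L)$.* One of $\lambda_L,\lambda_{D_j},\lambda_x$ vanishes. In these three cases $[G_{\mathcal C}]$ is respectively at most
$$[u_j]+[t_x],\qquad[u_L]+[t_x],\qquad[u_j]+\eta[u_L]+(1-\eta\ell_\tau)[t_x].$$
As $\eta\le\eta\ell_\tau\le1$, each is at most $(d_1+1)\mu$. This completes the proof of (6).

**c) Averaging.** Let $\mathcal C_1$ be the set of components of $D$. Obtain $\mathcal C_{s+1}$ from $\mathcal C_s$ by adding all lines joining two points of the corresponding set $X_s$. Put
$$G=\frac1h\sum_{s=1}^hG_{\mathcal C_s},$$
and include in $\mathcal P$ the functions of all $h$ stages.

At almost every point, at most one stage is bad. Indeed, suppose that stages $s<s'$ are both bad. Take $x\ne x'$ in $X_s$ with $[t_x]+[t_{x'}]>\mu$. These points lie in $X_{s'}$, and the line $L$ joining them belongs to $\mathcal C_{s'}$. All entries at stage $s'$ are nonnegative, so (4) gives
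$$[u_L]\ge[t_x]+[t_{x'}]>\mu.$$
This contradicts (5). Hence (6) yields $[G]\le(d_1+d_2+1+1/h)\mu$.

**d) The normalized sum.** Take $\mathcal C=\mathcal C_1$, which has no tangency, and $G=\sum u_j/d_j$. Let $x\in D_i\cap D_j$. A vector $a\ge0$ supported on the edge $\{x,D_j\}$ satisfies $G(a)=u_j(a)/d_j+t_x(a)/d_i$. So type (A) gives $[G]\le(2+2/d_q)\mu$.

For type (B), a negative entry at $D_j$ gives $[G]\le[u_j]/d_j+2\mu/d_q$. A negative entry at $x$ gives $[G]=[u_i]/d_i+[u_j]/d_j\le2\mu$. Both degree estimates follow.

## 6. Second main theorem

It remains to pass from discs to entire curves. Given weights $\theta_j>0$, write $\nu=\sum\theta_jf^*[D_j]$. Let $\nu^{[k]}$ be this measure with its atoms truncated at $k$.

**Second main theorem (weighted form).** *Let $G\ge\sum\theta_ju_j-O(1)$ be piecewise linear of degree at most $\gamma$, and put $\delta=\sum\theta_jd_j-\gamma$. For every $\epsilon>0$ there is $k$ such that*
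$$(\delta-\epsilon)\,T\le T_{\nu^{[k]}}\ \vert$$
*for every $E$-entire curve of infinite area contained neither in $D$ nor in the other curves involved.*

We may suppose $\delta>0$. Let $H\ge0$ be $G-\sum\theta_ju_j$ plus a constant. Apply (3) with $\epsilon'=\epsilon/2K_0$, and subtract (2) for the $D_j$, with weights $\theta_j$. The terms $d\beta$ contribute $O(\sqrt{S(f)})\le\frac\epsilon2S(f)+O(1)$. So there is $K$ such that every disc satisfies
$$\int(H\circ F)\Delta\phi+\epsilon'\!\int(\Psi\circ F)\Delta\chi\le\int\phi\,\nu-\delta\!\int\phi\,f^*\omega+\epsilon\!\int_{\mathbb D}F^*\Omega+K.\tag7$$
Fix an integer $k\ge2\pi K$, and then the entire curve $f$. From now on the terms $O(\cdot)$ may depend on $f$, but not on the radii $1<r<R$.

**a) Averaging over discs.** Let $Z$ consist of $0$, $1/2$ and the finitely many points of $\mathbb D_R$ where $\nu$ has mass greater than $k$. Put $\Sigma=\mathbb D_R\setminus Z$. Denote by $\sigma$ the Poincaré area form, of curvature $-1$, on $\Sigma$ or on $\mathbb D_2$. For $z\in\Sigma$, let $\pi_z:\mathbb D_2\to\Sigma$ be a universal covering with $\pi_z(0)=z$.

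A radial function $\rho\ge0$ supported in $\overline{\mathbb D}$ acts on functions and on measures of $\Sigma$ by
$$P_\rho v(z)=\int\rho\,(v\circ\pi_z)\,\sigma,\qquad P_\rho\alpha=\Big(\int\rho\,\pi_z^*\alpha\Big)\sigma .$$
On the universal cover the kernel depends only on the hyperbolic distance. Hence $\int v\,P_\rho\alpha=\int(P_\rho v)\,\alpha$, and $P_\rho$ commutes with $\Delta$.

We take $\phi$ normalized from the start by $\int\phi\,\sigma=1$. The indicator $\iota$ of $\mathbb D$ satisfies $\int\iota\,\sigma<5$. Put
$$B=P_\phi(H\circ F)+\epsilon'P_\chi(\Psi\circ F)\ge0.$$
Applied to the discs $f\circ\pi_z$, inequality (7) says that on $\Sigma$
$$\Delta B\le P_\phi(\nu|_\Sigma)-\delta\,P_\phi f^*\omega+\epsilon\,P_\iota F^*\Omega+K\sigma.\tag8$$

The right side has finite mass near $Z$. Near a point of $Z$, subtract from $B$ the logarithmic potential of the positive part of the right side. The result is superharmonic off that point and bounded below, so it extends superharmonically. Thus (8) holds on all of $\mathbb D_R$, the right side having no mass on $Z$.

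Integrate (8) against $g_r$. By Jensen's formula and $B\ge0$, the left side is at least $-\oint_1B$.

**b) The averaged terms.** We have $g_r\le g_R$, and $g_R$ is superharmonic on $\mathbb D_R$. So $P_\phi g_r\le g_R$ and $P_\iota g_r\le5g_R$. With (1), this gives
$$\int g_r\,P_\phi(\nu|_\Sigma)\le\int_\Sigma g_R\,\nu,\qquad\int g_r\,P_\iota F^*\Omega\le20\,T(R)\ \vert,$$
where the exceptional set concerns $R$ only.

The maps $\pi_z$ omit $0$ and $1/2$. By Schottky's theorem there is an absolute constant $R_0$ with $\pi_z(\overline{\mathbb D})\subset\mathbb D_{R_0}$ whenever $|z|\le1$. By symmetry, if $|z|\ge R_0$ then $\pi_z(\overline{\mathbb D})$ avoids $\overline{\mathbb D}$. As $g_r$ is subharmonic outside $\overline{\mathbb D}$, we get $P_\phi g_r(z)\ge g_r(z)$ for these $z$. Hence
$$\int g_r\,P_\phi f^*\omega\ge T(r)-O(\log r).$$

By §2, on $\mathbb D_{R_0}$ the functions $H\circ F$ and $\Psi\circ F$ are bounded above by a fixed superharmonic function $c_1-c_2\sum\log|z-z_i|$. The mean value inequality bounds $B$ on the unit circle by a fixed multiple of this function. So $\oint_1B\le O(1)$.

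**c) The Poincaré term.** Let $\sigma_R\le\sigma$ be the Poincaré form of $\mathbb D_R$, and put $v=\frac12\log(\sigma/\sigma_R)\ge0$. This function tends to 0 at $|z|=R$, by comparison with an annulus contained in $\Sigma$. The curvature equation and the asymptotics at the cusps give
$$\Delta v=\frac1{2\pi}(\sigma-\sigma_R)-\delta_Z,$$
where $\delta_Z$ is the counting measure of $Z$. By Jensen's formula, $\int g_R\Delta v\le0$. Therefore
$$\int g_r\,\sigma\le\int g_R\,(\sigma-\sigma_R)+\int g_r\,\sigma_R\le2\pi\,T_{\delta_Z}(R)+2\pi\log\frac{R^2}{R^2-r^2}.$$

**d) Conclusion.** Since $k\ge2\pi K$, the definition of $Z$ gives
$$\int_\Sigma g_R\,\nu+2\pi K\,T_{\delta_Z}(R)\le T_{\nu^{[k]}}(R)+O(\log R).$$
Collecting the estimates, we find
$$\delta\,T(r)\le T_{\nu^{[k]}}(R)+20\epsilon\,T(R)+2\pi K\log\frac{R^2}{R^2-r^2}+O(\log R)\ \vert .$$

Outside a set of finite measure we have $dT/dR\le T(R)^2$. For such $R$, choose $r$ with $\log(R/r)=1/(R\,T(R)^2)$. As $T$ is convex in $\log r$, we get $T(r)\ge T(R)-1$. The two logarithmic terms are $O(\log(R\,T(R)))=o(T(R))$. Hence $(\delta-21\epsilon)T\le T_{\nu^{[k]}}\ \vert$, which proves the weighted form.

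**e) The statements of the introduction.** For the theorem, take $\theta_j=1$ and the function $G$ of §5 c) with $h$ large. A nonlinear curve lies in none of the lines involved. For the untruncated form, let $\epsilon=1/n$, and use the $n$-th estimate only beyond a radius after which its exceptional set has measure less than $2^{-n}$.

For the complement, take $\theta_j=1/d_j$ and use §5 d), noting that $T_{\nu^{[k]}}\le\sum N_j^{[kd_1]}/d_j$. A linear curve might lie in one of the lines defining the $t_x$. So we make two disjoint choices of these lines and keep the larger $k$.

## 7. Examples

We work in the usual complex plane. Let $\{Q=0\}$ be a smooth conic parametrized by $\varphi$, and let $\{l_x=0\}$ be its tangent at a point $x$. A generic curve $\{QA+l_x^d=0\}$ of degree $d$ is smooth and meets the conic only at $x$. For $d=1$ it is the tangent itself.

**a) The coefficient.** Given any degrees, take $D_1$ and $D_2$ of this kind at $\varphi(0)$ and $\varphi(\infty)$. Take $D_3$ generic through these two points, and the other components generic. By Bertini's theorem $D$ has normal crossings.

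The curve $f=\varphi\circ\exp$ is nonlinear, with $T\sim2r/\pi$. Away from $\varphi(0)$ and $\varphi(\infty)$, the conic meets $D$ in $2(d_3+\dots+d_q)-2$ points, counted with multiplicity. Each contributes $r/\pi+o(r)$ to $N$. So
$$N=(d_3+\dots+d_q-1)\,T+o(T),$$
and the coefficient cannot be increased.

**b) The truncation.** Take four generic curves of this kind, of degree $d$, at the images under $\varphi$ of the four branch values of a Weierstrass function $\wp$. The curve $f=\varphi\circ\wp$ satisfies $N^{[1]}=T+o(T)$, so $N^{[k]}\le kT+o(T)$. For $\epsilon<1$ the theorem therefore requires $k\ge2d-1$. In particular, level 2 fails for conics.

## 8. Appendix

We construct the field $c$ of §2 a). It plays the role of the Lipschitz normal structure of [2, §7 c)].

Let $Y=p^{-1}(C)$, and let $\tilde C\subset Y$ be the set of tangent planes of $C$. For $P\in Y$ over $y$, the map $\nabla s|_P$ is the projection $P\to T_yM/T_yC$. Write it as $a+b$, with $a$ complex linear and $b$ antilinear. Both are smooth on $Y$ and vanish on $\tilde C$. Off $\tilde C$ we have $|b|<|a|$, by positive transversality.

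At $P_0=T_yC$, the derivative of this projection along $E_y$ is the inclusion
$$T_{P_0}E_y\subset\mathrm{Hom}_{\mathbb R}(P_0,T_yM/P_0).$$
By §1 a), its image consists of complex linear maps. If $\varrho$ denotes the distance to $\tilde C$ in $Y$, it follows that
$$|a|\asymp\varrho,\qquad b=O(\varrho^2),\qquad db=O(\varrho).$$

Off $\tilde C$, define the antilinear map $c=-b\circ a^{-1}$. Then $(1+c)(a+b)=a+cb$ is complex linear. Moreover $|c|<1$, $c=O(\varrho)$, and
$$dc=O\big(|db|/|a|+|b|/|a|^2\big)=O(1).$$
Extended by 0 on $\tilde C$, the field $c$ is thus Lipschitz on $Y$, with $\sup|c|<1$. A tubular retraction onto $Y$ and a cut-off function extend it to $E$ with the same two properties.
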